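# The Velocity of an Arbitrary Front in a Nonlinear Dispersive Medium

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agarwal and Dey showed that the discontinuous front of a plane pulse travels with velocity $c$ in a nonlinear medium. We find the law obeyed by the front of an arbitrary bounded signal in three dimensions, with no envelope approximation. Once the radius $R$ of the front starts to grow, $R^2-c^2t^2$ is convex in time. The front therefore lags behind light by a bounded distance, and its velocity tends to $c$. This law is sharp. In the rate-equation models of ruby and alexandrite we construct smooth, compactly supported pulses that do not diffract. Their fronts are slower than light and attain the bound exactly.

---

Sommerfeld and Brillouin showed that a sharp front crosses a linear medium with velocity $c$, whatever the group velocity [1]. Slow and fast light brought experimental tests [2,3] and general bounds for linear media [4]. Agarwal and Dey [5] reached the same conclusion for ruby and alexandrite at saturating intensities, and adapted an argument of Levi-Civita to nonlinear media. Their argument needs a plane wave with a jump in its first derivatives. Rigorous work on the Maxwell–Bloch equations has since treated the Cauchy problem [6] and the uniqueness of causal solutions [7]. Energy estimates show that no signal outruns light, but they give no lower bound for a front without a jump.

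How slow can a front be? In this letter we prove that if the front of a localized signal has started to move, and has radius $R_0$ and velocity $V_0$ at time $t_0$, then afterwards

$$R(t)^2\ \ge\ R_0^2+2R_0V_0(t-t_0)+c^2(t-t_0)^2. \tag{1}$$

The medium may be anisotropic, inhomogeneous and pumped. We also prove that equality occurs in ruby and alexandrite, for every $R_0>0$ and $0<V_0<c$, over any finite time. The conclusion of [5] thus fails for smooth three-dimensional pulses, and (1) replaces it.

The lower bound follows Hörmander's method of pseudoconvexity, which covers scalar wave equations [8]. Carleman estimates for Maxwell's equations such as [9] use derivatives of the currents. These are unavailable here, and our main step removes the need for them. The example is related to those of Alinhac and Baouendi [10] and Métivier [11], who obtain failures of unique continuation by designing a potential or a system. Here the medium is prescribed. We borrow from Nash [12] the cancellation of errors by fast oscillations, and from [13] the diffractive scaling. From now on $c=1$.

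***Propagation of pulses with slow fronts in ruby***—Let $n=1-\rho_{gg}$ be the excited population. In the saturation units of [5], consider

$$\partial_tE=\nabla\times B-(\sigma+\kappa n)E,\qquad \partial_tB=-\nabla\times E,\qquad \partial_tn=-n+(1-n)|E|^2. \tag{2}$$

This is the material law of [5], with a flat absorption band, coupled to the full Maxwell equations. Ruby has $\sigma=\alpha_0$ and $\kappa=-\alpha_0$. The envelope approximation for plane waves gives back the equations of [5]. We use cylindrical coordinates $(r,\varphi,z)$ and put $s=z-t$.

**Theorem 1.** *Let $\kappa\ne0$, $0<r_-<r_+$ and $\ell,T>0$. Then (2) has a $C^\infty$ solution on $[0,T]\times\mathbb R^3$, with $0\le n\le1$ and divergence-free fields, such that:*

- *$E$ and $B$ are supported in the moving ring $r_-\le r\le r_+$, $-\ell\le s\le0$;*
- *$n$ is supported in $r_-\le r\le r_+$, $-2\ell\le z\le t$;*
- *the circle $r=r_+$, $z=t$ lies in the support of $B(t)$ for every $t$.*

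Measured from $(0,0,-\ell)$, this pulse has $R^2=r_+^2+(t+\ell)^2$. That is equality in (1), with $R_0^2=r_+^2+\ell^2$ and $V_0=\ell/R_0$.

The idea is to surround an approximate pulse with a thin shell of much shorter waves. Their mixing in the medium cancels the light that diffracts out of the pulse. A second shell cancels what leaks from the first, and so on.

*Proof.* Put $A=r^{-1/2}\psi(t,r,z)\hat\varphi$, $E=A_t$ and $B=-\nabla\times A$. We define $\psi$ for $-\ell\le t\le T$. Let $\omega=\eta(t)/r$, where $\eta\ge0$ is smooth, vanishes near $-\ell$ and equals $1$ for $t\ge0$. Let $n[\psi]\in[0,1]$ solve $n_t=-n+\omega(1-n)\psi_t^2$ with $n=0$ at $t=-\ell$. Then (2) reduces to the vanishing, for $t\ge0$, of

$$\mathcal R[\psi]=\psi_{tt}-\psi_{zz}-\psi_{rr}+\frac{3\psi}{4r^2}+(\sigma+\kappa n[\psi])\psi_t .$$

For small $\epsilon$ put $\Lambda=\epsilon^{-\gamma}$, where $\gamma>0$ is a small absolute constant fixed below. Define

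$$U_p=\{r_-+p/\Lambda\le r\le r_+-p/\Lambda,\ \ s\ge-\ell+p/\Lambda\},\qquad K_p=U_p\cap\{s\le-p/\Lambda\}.$$

For an integer $q\ge6$, let $M$ be the least integer with $\gamma(M/2-q)\ge6q+8$. Call a smooth $\psi$ *$(q,\epsilon)$-good* if

$$\operatorname{supp}\psi\subset K_7,\qquad \|\psi\|_{C^M}\le\Lambda^{M/2},\qquad |\mathcal R[\psi]|\le\epsilon^{6q+8}\ \text{ for }t\ge0.$$

**Lemma.** *For each $q$ there is $\epsilon_q>0$ with the following property. Let $\psi$ be $(q,\epsilon)$-good, with $\epsilon\le\epsilon_q$ and $\|\psi\|_{C^1}\le1$. Put $\epsilon'=\epsilon^{8/\gamma}$. Then some $\psi'$ is both $(q,\epsilon')$-good and $(q+1,\epsilon')$-good, and satisfies*

$$\|\psi'-\psi\|_{C^k}\le\epsilon^{q-3k}\qquad(0\le 3k\le q). \tag{3}$$

*At each time, $|\psi'|\ge\epsilon^{q+3}$ somewhere within $6/\Lambda$ of the corner $(r,s)=(r_+,0)$.*

Iterate the lemma from $\psi=0$, $q=6$ and a small $\epsilon$. Raise $q$ by one whenever the new $\epsilon$ is at most $\epsilon_{q+1}$. Then $q\to\infty$. By (3), the $C^1$ norms stay below $1$ and the sequence converges in $C^\infty$ to a solution with the stated supports.

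After any step, the later increments total at most $2\epsilon'^{\,q}<\epsilon^{q+3}$. So the limit is nonzero at points tending to the corner. The same is true of $B_z=-r^{-1}\partial_r(r^{1/2}\psi)$, since $\psi=0$ at $r=r_+$. ∎

*Proof of the lemma.* A *profile* is a smooth function of $(t,r,z)$ and two angles $\theta,Y$. Write $u=O(\varrho)$ if

$$|\partial_{t,r,z}^{\,j}\partial_{\theta,Y}^{\,k}u|\le C_{jk}\,\varrho\,\Lambda^{j+2k}\quad\text{for all }j,k,$$

with constants independent of $\epsilon$ and $\psi$. Write $u\prec\varrho$ if $u=O(\varrho\Lambda^m)$ for an absolute constant $m$. Only finitely many such $m$ occur, and we choose $\gamma$ so that $\gamma m\le1/4$ for all of them. *Negligible* means $O(\epsilon^N)$ for every $N$.

Let $\langle u\rangle$ be the mean over both angles and $u^\circ=u-\langle u\rangle$. Let $\tilde u$ be $u$ minus its mean over $\theta$. *Even* and *odd* refer to $\theta\mapsto\theta+\pi$.

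We extend functions in $t$, at fixed $(r,s,\theta,Y)$, by Seeley's linear extension operator, which is bounded in every $C^k$ [14]. This preserves the bounds, the parity and the support in $(r,s)$. Residuals are estimated only on $[0,T]$. When used as sources, they are extended from there with support in $(-\ell,T+\ell)$.

*Step 1: smoothing.* Put $a=\epsilon^q$. Extend $\psi$ and mollify it in $(t,r,s)$ at scale $1/\Lambda$, using a kernel whose moments of orders $1,\dots,M$ vanish. The result $\psi_0$ is supported in $K_6$. It and its first derivatives are $O(1)$, and

$$\|\psi_0-\psi\|_{C^q}\le C\Lambda^{q-M/2}\le C\epsilon^{6q+8}.$$

Hence $|\mathcal R[\psi_0]|\le C\epsilon^{6q+8}$, while $\mathcal R[\psi_0]=O(\Lambda)$. The inequality $\|f\|_{C^j}^2\le C\|f\|_{C^0}\|f\|_{C^{2j}}$ gives $\mathcal R[\psi_0]\prec a^3\epsilon^4$.

Put $n_0=n[\psi_0]$ and $\alpha=\sigma+\kappa n_0$. Let $(2\partial_t+2\partial_z+\alpha)b=0$, with $b=1$ at $t=0$. Then $n_0$, $(1-n_0)^{-1}$ and $b^{\pm1}$ are $O(1)$.

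*Step 2: the shell.* We seek

$$\psi'=\psi_0+v+\epsilon^2W,\qquad \theta=\frac{t-z}{\epsilon^2}+\frac{\nu^2z}{2},\qquad Y=\frac{\nu r}{\epsilon},\qquad \nu^2=\frac{\pi}{T+2\ell},$$

where $v=\langle v\rangle$ and $\langle W\rangle=0$. On profiles the time derivative becomes $D=\partial_t+\epsilon^{-2}\partial_\theta$. The population profile solves

$$(D+1)n=\omega(1-n)\mathcal E^2,\qquad \mathcal E=\psi_{0t}+v_t+W_\theta+\epsilon^2W_t, \tag{4}$$

with zero data at $t=-\ell$. The residual profile is exactly

$$\mathcal R=\mathcal R[\psi_0]+\mathcal L_0v+\mathcal L_0(\epsilon^2W)+\kappa(n-n_0)\mathcal E, \tag{5}$$

where $\mathcal L_0=\partial_t^2-\partial_z^2-\partial_r^2+\frac3{4r^2}+\alpha\partial_t$ acts through the chain rule. The third term has mean zero. It equals $HW$ plus $\epsilon$ times a second-order operator with $O(1)$ coefficients applied to $W$, where

$$H=\partial_\theta(2\partial_t+2\partial_z+\alpha)+\nu^2(\partial_\theta^2-\partial_Y^2).$$

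Choose $\chi(r,s)=O(1)$ supported in $S=K_1\setminus\operatorname{int}U_5$ and equal to $1$ on $K_2\setminus\operatorname{int}U_4$. Let $\mathbb J$ be the set of odd integers with $|j|\le\Lambda^2$, and put

$$W_0=b\chi G,\qquad G=2\sum_{j\in\mathbb J}e^{ij\theta}\cos jY .$$

Then $W_0$ is real and odd, $W_0\prec1$, and $HW_0=0$. Call $(v,W)$ *admissible* if:

- $W$ is supported in $S$, $W=aW_0+O(a\epsilon^{1/2})$, and $v=O(a^3\epsilon^2)$;
- $v$ and the even part of $W$ are supported in $K_p$, for some $p\in(2,3]$ independent of $\epsilon$.

*Step 3: response to a correction.* Let two admissible pairs differ by $\delta W\prec\varrho$ and $\delta v\prec a^2\epsilon^2\varrho$. Let $\mathcal L$ be the linearization of $\mathcal R[\cdot]$ at $\psi_0$. We claim that

$$\delta\mathcal R^\circ-H\delta W\prec\epsilon\varrho,\qquad \delta\langle\mathcal R\rangle\prec a^2\epsilon^2\varrho. \tag{6}$$

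If $\delta W$ has zero $\theta$-mean, we claim also that

$$\delta\langle\mathcal R\rangle-\mathcal L\delta v-a^2\epsilon^2\mathcal Q(\delta W)\prec a^2\epsilon^{5/2}\varrho, \tag{7}$$

where $\mathcal Q(w)=-\kappa\omega(1-n_0)\langle W_{0\theta}^2w+2W_0W_{0\theta}w_\theta\rangle$.

Suppose $(D+P)u=f$, where $P=O(1)$, $f=O(\varrho_1)$, and $u$ vanishes near $t=-\ell$. Since $D$ commutes with all derivatives, integration along its characteristics gives $u=O(\varrho_1)$. The identity $u_\theta=\epsilon^2(f-Pu-u_t)$ then gives $\tilde u\prec\epsilon^2\varrho_1$. Apply this to differences of (4). As $\psi_0$ and $W$ have disjoint supports, we get

$$n-n_0\prec a^2,\qquad \tilde n\prec\epsilon^2a^2,\qquad \delta n\prec a\varrho,\qquad \delta\tilde n\prec\epsilon^2a\varrho. \tag{8}$$

The past of a point of $U_5$, at fixed $(r,z)$, lies in $U_5$. So on $U_5$ we have $\mathcal R=\mathcal R[\psi_0+v]$. Taylor's formula gives $\delta\mathcal R-\mathcal L\delta v\prec a^5\epsilon^4\varrho$, which proves the claims there.

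Outside $U_5$ we have $\psi_0=0$ and $\mathcal L=\mathcal L_0$. The increment of $(n-n_0)\mathcal E$ is $\prec a^2\varrho$, which gives the first part of (6). For the mean, write $\langle nW_\theta\rangle=-\langle n_\theta\tilde W\rangle$ and take $n_\theta$ from (4):

$$\begin{aligned}\langle(n-n_0)\mathcal E\rangle={}&-\epsilon^2\omega\langle(1-n)\mathcal E^2\tilde W\rangle+\epsilon^2(1+\partial_t)\langle\tilde n\tilde W\rangle\\&+\langle n-n_0\rangle v_t+\epsilon^2\langle(n-n_0)(W-\tilde W)_t\rangle .\end{aligned}$$

By (8), and up to errors $\prec a^2\epsilon^{5/2}\varrho$, the increment of the first term is $\kappa^{-1}a^2\epsilon^2\mathcal Q(\delta\tilde W)$ and those of the next two terms vanish. The increment of the last term is $\prec a^2\epsilon^2\varrho$. It is $\prec a^2\epsilon^{5/2}\varrho$ when $\delta W=\delta\tilde W$, because $W-\tilde W=O(a\epsilon^{1/2})$. This proves (6) and (7).

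The $Y$-mean of $G_\theta^2-(G^2)_{\theta\theta}$ is a constant plus $6\sum_{\mathbb J}j^2e^{2ij\theta}$. Therefore

$$\mathcal Q(e^{-2ij\theta})=-6\kappa\omega(1-n_0)b^2\chi^2j^2,\qquad j\in\mathbb J. \tag{9}$$

*Step 4: supports.* The profile $\mathcal R^\circ$ is supported in $S$. Outside $K_p$, $\mathcal E$ is odd, so the odd part $n_{\rm o}$ of $n$ obeys

$$\partial_\theta n_{\rm o}=-\epsilon^2(\partial_t+1+\omega\mathcal E^2)n_{\rm o}.$$

Each use of this identity gains a factor $\epsilon^2\Lambda$. Hence $n_{\rm o}$ is negligible there, and so is the even part $\kappa n_{\rm o}\mathcal E$ of $\mathcal R$. Before each correction below, we decrease $p$ slightly within $(2,3]$ and cut off the even part of the source so that it is supported in the new $K_p$. The error is negligible.

*Step 5: one cycle of corrections.* Suppose an admissible pair satisfies

$$\mathcal R^\circ=O(\varrho),\qquad\langle\mathcal R\rangle=O(a^2\epsilon^2\varrho),\qquad\varrho\le a\epsilon^{3/4}. \tag{10}$$

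First solve $H\delta W=-\mathcal R^\circ$ in the modes $e^{i(j\theta+kY)}$. For $j=0$ we have $k\neq0$, and we divide by $\nu^2k^2$. For $j\ne0$ take, at fixed $(r,s)$,

$$\delta W_{jk}=-\frac b{2ij}\int_0^\infty e^{i\nu^2(k^2-j^2)\tau/2j}\,(\mathcal R_{jk}/b)(t-\tau)\,d\tau .$$

Derivatives fall only on $b$ and the source, and the sum over modes costs $\Lambda^4$. So $\delta W\prec\varrho$, and the new pair is admissible. By (6), it has $\mathcal R^\circ\prec\epsilon\varrho$ and $f:=\langle\mathcal R\rangle\prec a^2\epsilon^2\varrho$.

Next solve $\mathcal Lv_1=-f$ in the whole $(r,z)$ plane, with zero data at $t=-\ell$. Outside $[r_-,r_+]$ we replace $1/r$ by a smooth compactly supported extension. Explicitly, the system is

$$\mathcal L_0v_1+\kappa\psi_{0t}n_1=-f,\qquad (\partial_t+1+\omega\psi_{0t}^2)n_1=2\omega(1-n_0)\psi_{0t}v_{1t}.$$

Its coefficients are $O(1)$. Energy estimates for $\Lambda^{-j}\partial^j(v_1,n_1)$ and Sobolev's inequality give $v_1\prec a^2\epsilon^2\varrho$. By finite speed of propagation, $v_1=0$ for $s>-p/\Lambda$.

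Put $\delta v=\zeta v_1$, where $\zeta(r,s)=O(1)$ equals $1$ on $U_4$ and is supported in $U_3$. Then $\delta v$ is supported in $K_p$. The cutoff does not affect $n_1$, since $\zeta=1$ near $\operatorname{supp}\psi_0$. Hence $f_1=f+\mathcal L\delta v$ is supported in $K_p\setminus\operatorname{int}U_4$, where $\chi=1$.

The shell now cancels $f_1$. The functions $e^{ij\nu^2t}$ with $j$ odd form an orthogonal basis on $(-\ell,T+\ell)$. Extend the following quotient from $[0,T]$, expand it, and define a second correction:

$$\frac{rf_1}{6\kappa(1-n_0)b^3a^2\epsilon^2}=\sum_{j\ \rm odd}c_j(r,s)e^{ij\nu^2t},\qquad \delta W=b\sum_{j\in\mathbb J}\frac{c_j}{j^2}\,e^{ij(\nu^2t-2\theta)} .$$

The quotient is $\prec\varrho$, and the bounds on $c_j$ carry an extra factor $(1+|j|/\Lambda)^{-N}$ for every $N$. So $\delta W\prec\varrho$, and the terms with $j\notin\mathbb J$ are negligible. This $\delta W$ is real, has zero $\theta$-mean, is supported in $K_p\cap S$, and satisfies $H\delta W=0$. By (9), $a^2\epsilon^2\mathcal Q(\delta W)+f_1$ is negligible for $t\ge0$.

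Add $(\delta v,\delta W)$. The pair stays admissible, and (6) and (7) give $\mathcal R^\circ\prec\epsilon\varrho$ and $\langle\mathcal R\rangle\prec a^2\epsilon^{5/2}\varrho$. Thus (10) holds with $\epsilon^{1/4}\varrho$ in place of $\varrho$.

*Step 6: conclusion.* For the pair $(0,aW_0)$ the profile $n$ is even, so $\langle\mathcal R\rangle=\mathcal R[\psi_0]$. Also $\mathcal R^\circ\prec a\epsilon$ by (5). Hence (10) holds with $\varrho=a\epsilon^{3/4}$. After a number of cycles depending only on $q$, we have $|\mathcal R|\le\epsilon'^{\,6q+14}$ for small $\epsilon$.

The resulting $\psi'$ is supported in $K_1$, and $\|\psi'-\psi_0\|_{C^k}\le C_k\epsilon^{q+1-3k}$ for every $k$. Since the new value of $\Lambda$ is $\epsilon^{-8}$, this gives (3) and both kinds of goodness.

Finally, at each time the square $2/\Lambda\le r_+-r\le4/\Lambda$, $2/\Lambda\le -s\le4/\Lambda$ contains a point with $\theta\equiv Y\equiv0\pmod{2\pi}$. There $\psi_0=0$ and $W_0\ge b$, so $\psi'\ge\epsilon^{q+3}$. ∎

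***Propagation of pulses with slow fronts in alexandrite***—Excited-state absorption changes the coefficient in (2) to $\kappa=\tilde\alpha_0-\alpha_0$, which is about $3\alpha_0$ for the data used in [5]. The proof above used only $\kappa\neq0$, so Theorem 1 applies unchanged. A medium in which pulse peaks can be superluminal therefore also carries fronts that are slower than light.

***Propagation of fronts in an arbitrary medium***—Let the medium have finitely many internal variables $\rho$, with

$$\partial_tE=\nabla\times B-J,\qquad\partial_tB=-\nabla\times E,\qquad\partial_t\rho=\Phi. \tag{11}$$

Here $J$ and $\Phi$ are locally bounded measurable functions of $(t,x,E,B,\rho)$, Lipschitz in $(E,B,\rho)$ uniformly on bounded sets. This includes (2) and the full $N$-level Maxwell–Bloch equations with relaxation and pumping.

A *signal* $u=(\delta E,\delta B,\delta\rho)$ is the difference of two locally bounded weak solutions, each continuous from $[0,T)$ to $L^2_{\rm loc}$. One of them may be the medium at rest, or a pump beam. Put $F=\delta E+i\delta B$ and $\mathcal M=\partial_t+i\nabla\times$. Then, locally,

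$$|\mathcal MF|+|\partial_t\delta\rho|\le C|u|. \tag{12}$$

Let $\Gamma$ be the support of $u$ in $(0,T)\times\mathbb R^3$. The next theorem takes the place of Levi-Civita's argument.

**Theorem 2.** *Let $h$ be smooth. Suppose $h|_\Gamma$ has a local maximum at $X_0\in\Gamma$, and $h_t(X_0)\ne0$. Then for some unit vector $e$,*

$$(\partial_t+e\cdot\nabla)h(X_0)=0,\qquad(\partial_t+e\cdot\nabla)^2h(X_0)\le0 .$$

In words, a moving surface that touches the signal from outside is tangent to a vacuum light ray, and that ray does not bend away from the signal.

*Proof.* Suppose not, and take $X_0=0$, $h(0)=0$. Let $g$ be the Minkowski form of signature $(-+++)$. Write $\partial w=(-w_t,\nabla w)$, $\Box=\partial_t^2-\Delta$ and $N=\partial h(0)$.

*The weight.* The Hessian $Q_0$ of $h$ at $0$ is positive on the nonzero null vectors of the hyperplane $g(N,\cdot)=0$. Finsler's lemma [15] says that a quadratic form which is positive on the nontrivial zeros of another becomes positive definite on adding some multiple of the other. So $Q_0+kg$ is positive definite on this hyperplane for some real $k$.

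Put $Q=Q_0+\mu\,g(N,\cdot)^2-2\delta|\cdot|^2$. For large $\mu$, and then small $\delta>0$,

$$Q+kg\ \text{ is positive definite},\qquad (Q-kg)(N)>0 .$$

The second condition follows from the first if $N$ is null, and from the size of $\mu$ otherwise. Let $\phi(X)=g(N,X)+Q(X)/2$. Since $\phi=h+\mu h^2/2-\delta|X|^2+O(|X|^3)$, we have $\phi\le-\delta|X|^2/2$ on $\Gamma$ near $0$.

Write $\|w\|_\lambda=\|e^{\lambda\phi}w\|_{L^2}$. Below, $\lambda$ is large and all functions are supported in a small ball about $0$.

*The scalar estimate* (as in [8]). We have $e^{\lambda\phi}\Box e^{-\lambda\phi}=\mathcal S+\mathcal A$, where $\mathcal S=\Box-\lambda^2g(\partial\phi)$ is symmetric and $\mathcal A=2\lambda g(\partial\phi,\partial)-\lambda\Box\phi$ is antisymmetric. Computing $[\mathcal S,\mathcal A]$ gives, for real $w$,

$$2(\mathcal Sw,\mathcal Aw)+4\lambda k(\mathcal Sw,w)=4\lambda\int\Big[(Q+kg)(\partial w)+\lambda^2(Q-kg)(\partial\phi)\,w^2\Big].$$

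The left side is at most $\|(\mathcal S+\mathcal A)w\|^2+4\lambda^2k^2\|w\|^2$. Hence

$$\lambda^{1/2}\|\partial w\|_\lambda+\lambda^{3/2}\|w\|_\lambda\le C\|\Box w\|_\lambda . \tag{13}$$

By mollification, this holds whenever $w\in H^1$ and $\Box w\in L^2$. Since $\phi_t\ne0$, integrating $\partial_t(e^{2\lambda\phi}|w|^2)$ also gives

$$\lambda\|w\|_\lambda\le C\|w_t\|_\lambda . \tag{14}$$

*Removing one derivative.* In dimension $d=3$ or $4$, let $G$ be the fundamental solution of the Euclidean Laplacian, cut off to the unit ball. Then $\Delta G=\delta_0-\eta$ with $\eta\in C_c^\infty$. Put $G_\lambda=\lambda^{d-2}G(\lambda\,\cdot)$ and $\eta_\lambda=\lambda^d\eta(\lambda\,\cdot)$.

The convolutions with $\partial_i\partial_jG_\lambda$, $\eta_\lambda$ and $\lambda^{-1}\partial_j\eta_\lambda$ have uniformly bounded Fourier multipliers. They move supports by at most $1/\lambda$, a distance over which $e^{\lambda\phi}$ changes by a bounded factor. Splitting into cubes of that size shows that they are uniformly bounded in $\|\cdot\|_\lambda$.

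With $d=4$, write $w=\sum_j\partial_j(\partial_jG_\lambda*w)+\eta_\lambda*w$. Apply (13) to each $\partial_jG_\lambda*w$ and to $\eta_\lambda*w$. Convolution commutes with $\Box$, so for $w,f_j\in L^2$,

$$\Box w=\sum_j\partial_jf_j\quad\Longrightarrow\quad\lambda^{1/2}\|w\|_\lambda\le C\sum_j\|f_j\|_\lambda . \tag{15}$$

*The Maxwell estimate.* Let $\mathcal Mw=f$, with vector fields $w,f\in L^2$. Using spatial convolution ($d=3$), put $\Pi=\nabla\operatorname{div}G_\lambda*$ and $w'=w-\Pi w$. Then

$$\partial_t\Pi w=\Pi f,\qquad\partial_t\operatorname{div}w'=\operatorname{div}(\eta_\lambda*f).$$

By (14), $\lambda\|\Pi w\|_\lambda+\|\operatorname{div}w'\|_\lambda\le C\|f\|_\lambda$. Moreover,

$$\Box w'=(\partial_t-i\nabla\times)(f-\Pi f)-\nabla\operatorname{div}w' .$$

So (15) gives, with no condition on any divergence,

$$\lambda^{1/2}\|w\|_\lambda\le C\|\mathcal Mw\|_\lambda . \tag{16}$$

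Let $\chi$ be a cutoff equal to $1$ near $0$. Apply (16) to $\chi F$ and (14) to $\chi\,\delta\rho$. On $\Gamma\cap\operatorname{supp}\partial\chi$ we have $\phi\le-\delta_1$ for some $\delta_1>0$. So (12) gives

$$\lambda^{1/2}\|\chi u\|_\lambda\le C\|\chi u\|_\lambda+Ce^{-\lambda\delta_1}.$$

Letting $\lambda\to\infty$, we find that $\chi u=0$ where $\phi>-\delta_1$. This contradicts $0\in\Gamma$. ∎

Let $\Sigma(t)$ be the closure of the union of the supports of $u(t')$ for $t'\le t$. This is the region the signal has reached.

**Theorem 3.** *In (a) and (b), let $\Sigma(0)$ be compact and nonempty.*

*(a) Let $R(t)=\max_{\Sigma(t)}|x|$, for any choice of origin, and let $t_*=\sup\{t:R(t)=R(0)\}$. Then $R^2-t^2$ is convex on $[t_*,T)$.*

*(b) If $T=\infty$, the convex hull of $\Sigma(t)/t$ converges as $t\to\infty$. Its limit is the convex hull of $0$ and a set of unit vectors.*

*(c) Let $u$ depend only on $(t,z)$, and let $Z(t)=\sup_{\Sigma(t)}z$ be finite at $t=0$. Then $Z(t)=Z(0)+\max(0,t-t_*)$ for some $t_*\in[0,T]$.*

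*Proof.* The usual energy estimate on backward cones, applied to (12), shows that $\Sigma$ grows with velocity at most $1$. So $R$ and $Z$ are nondecreasing and $1$-Lipschitz.

(a) Suppose a smooth function $y(t)$ touches $R^2$ from above at $t_0\in(0,T)$, with $y'(t_0)>0$. Then $R(t)<R(t_0)$ for $t<t_0$, so $\Gamma$ contains a point $(t_0,x_0)$ with $|x_0|=R(t_0)$. Theorem 2 with $h=|x|^2-y(t)$ gives $y''(t_0)\ge2$.

If $R^2$ exceeded one of its chords, that chord would have positive slope, and a translate of it would touch $R^2$ from above. This is impossible, so $R^2$ is convex. Its one-sided derivatives are therefore positive for $t>t_*$, and every function touching it from above there has $y'>0$. Repeating the chord argument shows that $R^2-\beta t^2$ is convex on $[t_*,T)$ for each $\beta<1$. Let $\beta\to1$.

(b) For a unit vector $\xi$, the function $\max_{\Sigma(t)}\xi\cdot x$ is convex in $t$. Otherwise a parabola with $y'>0>y''$ would touch it from above, and $h=\xi\cdot x-y(t)$ would violate Theorem 2. So the support functions of $\Sigma(t)/t$ converge. The limit set $\mathcal K$ is convex, contains $0$, and lies in the unit ball.

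A compact convex set is the closed convex hull of those of its points that are farthest from some centre. It therefore suffices to exclude such a point $v$ with $0<|v|<1$. Moving the centre $p$ away from $v$ makes $v$ the only farthest point. Put

$$h=|x-tp|^2-|v-p|^2t^2-\delta(t-1)^2,\qquad0<\delta<(1-|v|)^2 .$$

As $L\to\infty$, all limit points of $\Gamma/L$ lie in the cone $\{x\in t\mathcal K\}$, on which $h$ has a strict maximum at $(1,v)$. The points of $\Sigma(L)/L$ farthest from $p$ tend to $v$. Their rescaled arrival times tend to $1$, since the nonzero extreme point $v$ lies in no $\tau\mathcal K$ with $0\le\tau<1$. Hence $h$ has local maxima on $\Gamma/L$ that tend to $(1,v)$.

Since $0\in\mathcal K$, we have $|p|\le|v-p|$, and so $h_t(1,v)=-2v\cdot(v-p)\le-|v|^2<0$. Apply Theorem 2 and pass to the limit. We obtain a unit vector $e$ with

$$(e-v)\cdot(v-p)=0,\qquad|e-p|^2-|v-p|^2\le\delta .$$

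Together these give $|e-v|^2\le\delta$, a contradiction.

(c) In characteristic variables, (12) reads $|(\partial_t+c_j\partial_z)u_j|\le C|u|$, with $c_j\in\{0,\pm1\}$. Suppose $y$ touches $Z$ from above at $t_0$, with $0<y'(t_0)<1$. In the $(t,z)$ plane take $X_0=(t_0,Z(t_0))$ and $\phi=z-y(t)-|X-X_0|^2$. Then (14) holds with each $\partial_t+c_j\partial_z$ in place of $\partial_t$, and the cutoff argument above gives a contradiction.

The chord argument now shows that $Z$ is convex. A convex function is touched from above by a parabola at almost every point. So the nondecreasing function $Z'$ takes only the values $0$ and $1$ almost everywhere. ∎

The tangent-line inequality for the convex function in (a) is (1), with $V_0$ the right derivative of $R$ at $t_0$. It implies $R(t)\ge t-t_0+R_0V_0$, so the front never lags behind light by more than $R_0(1-V_0)$. It also supports $R$ from below by a convex function at every $t_0>t_*$. Hence the velocity is nondecreasing, and it tends to $1$ if $T=\infty$.

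For a linear medium with constant coefficients, Holmgren's theorem [8] gives uniqueness across every surface whose speed is neither $0$ nor $1$. The proof of (c) then applies to $R$, and every moving front has velocity exactly $1$. The slow fronts of Theorem 1 are therefore caused by the nonlinearity.

To summarize, a moving plane front travels with velocity exactly $c$ in every medium of the form (11), however smooth its onset. The front of a localized signal may be slower, but it must obey (1). The models (2) of ruby and alexandrite attain this bound on arbitrarily long finite time intervals, so it cannot be improved.
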